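\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\Borel}{\operatorname{Borel}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\Bai}{{}^\omega\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bPi}{\mathbf{\Pi}}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
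\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Density theorems and the automatic Borelness of selectors for ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which $\sigma$-ideals satisfy an analogue of Lebesgue's density theorem, in the sense that a representative can be chosen definably from each class of Borel sets modulo the ideal. We show that any such selector yields a Borel one on the generic fibre of a Borel map. It follows that there is no definable selector for Miller, Laver, Mathias or Silver forcing, or indeed for any proper analytic tree forcing with the Laver property. This answers a question of M\"uller, Schlicht, Schrittesser and Weinert. It also follows that the Haar null ideal of an abelian Polish group has a definable selector if and only if the group is locally compact.

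We further show that, among intersections of analytic families of null ideals that are absolutely generated by sets of bounded Borel rank, only the null ideals of single measures have definable selectors. In fact no definable notion of density improves the exceptional set in Lebesgue's theorem in terms of Hausdorff measure.

All of these results rest on one construction with Cohen generic functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a $\sigma$-ideal on a Polish space $X$, and write $A=_IB$ if $A\triangle B\in I$. A \emph{selector} for $I$ is a map $D\colon\Borel(X)\to\Borel(X)$ such that
\[
D(A)=_IA\qquad\text{and}\qquad A=_IB\ \Rightarrow\ D(A)=D(B).
\]
By Lebesgue's density theorem, passing to the set of density points is a selector for the null ideal. Passing to the regular open representative is one for the meager ideal. A density theorem for another ideal would likewise give an explicit selector, so one wants to know which $\sigma$-ideals have one.

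This problem was posed by M\"uller, Schlicht, Schrittesser and Weinert \cite{MSSW}, who ask for selectors induced by a universally Baire measurable function on Borel codes. They construct such selectors for a class of ccc ideals that includes those of Hechler and eventually different forcing. They also prove that there is none for the ideal of countable sets, which belongs to Sacks forcing. Kanovei \cite{Kan} showed that this ideal does have a definable selector on the $\mathbf\Delta^0_2$ sets. The case of the other classical forcings without the ccc is singled out in \cite{MSSW} as an important open question, along with the ideals studied in \cite{Za}.\footnote{Without definability requirements, related questions depend on the axioms of set theory. See \cite{BG} for lower densities modulo countable sets and \cite{DP} for the localizability of Hausdorff measures.}

We work with the weaker requirement that the selector is \emph{Baire}: along every Borel family of sets, it is Borel on a comeager set of parameters (Definition~\ref{def:Baire}). No monotonicity or locality is assumed. Our first result says that this requirement improves itself. Write $I\res Y=\{A\mid A\cap Y\in I\}$.

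\begin{theorem}\label{thm:auto}
Suppose that $I$ has a Baire selector, $\pi\colon X\to\Can$ is Borel and $1\le\xi<\omega_1$. Then for comeager many $z\in\Can$, the ideal $I\res\pi^{-1}(z)$ has a selector that is Borel on $\bPi^0_\xi$ sets.
\end{theorem}

This has content when $I$ is \emph{thick}, meaning that for some Borel $\pi$, non-meager many fibres are not in $I$. Borel selectors turn out to be very restrictive, and this limits the reals that the quotient forcing can add (see Definition~\ref{def:names} for the terms).

\begin{theorem}\label{thm:reals}
Suppose that $I$ is thick and has a Baire selector. Then no Borel function on $X$ is $I$-dominating, $I$-unsplit or $I$-thin.
\end{theorem}

We obtain the following answer to the question above. The ideal $I^\star_\PP$ of a tree forcing $\PP$ is recalled in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:trees}
If $\PP$ is a proper analytic tree forcing with the Laver property, then $I^\star_\PP$ has no Baire selector. In particular, the ideals of Miller, Laver, Mathias and Silver forcing have no selector induced by a universally Baire measurable function on the codes.
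\end{theorem}

Theorem~\ref{thm:reals} also decides whether Lebesgue's theorem extends to Christensen's Haar null sets, for instance in separable Banach spaces.

\begin{theorem}\label{thm:Haar}
Let $G$ be a Polish group with a compatible two-sided invariant metric. The ideal of Haar null subsets of $G$ has a Baire selector if and only if $G$ is locally compact.
\end{theorem}

We then turn to the ideals of geometric measure theory and potential theory. For a set $\cM$ of Borel probability measures on $X$, let $I_\cM$ be generated by the Borel sets that are null for all $\mu\in\cM$. For analytic $\cM$, we say that $I_\cM$ has \emph{absolutely bounded rank} if there is $\xi<\omega_1$ such that $I_\cM$ is generated by $\bPi^0_\xi$ sets, and this remains true after adding a Cohen real.

\begin{theorem}\label{thm:polar}
Let $\cM$ be a nonempty analytic set of atomless Borel probability measures such that $I_\cM$ has absolutely bounded rank. The following are equivalent.
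\begin{enumerate}
\item $I_\cM$ has a Baire selector.
\item $I_\cM$ is ccc.
\item $I_\cM$ is the null ideal of a single Borel probability measure.
\end{enumerate}
\end{theorem}

The proof uses invariance only under adding one point. It therefore shows that Lebesgue's theorem is optimal among all definable notions of density. A \emph{gauge} is a continuous increasing function $g$ on $[0,\infty)$ with $g(0)=0$, and $\cH^g$ is its Hausdorff measure.

\begin{theorem}\label{thm:Hausdorff}
Let $D\colon\Borel(\RR^d)\to\Borel(\RR^d)$ be a Baire operator with $D(A\cup\{x\})=D(A)$ for all $A$ and $x$. Let $g$ be a gauge such that $\cH^g$ does not vanish on all Lebesgue null sets. Then $\cH^g(A\triangle D(A))>0$ for some Borel set $A$. In particular, $A\triangle D(A)$ has Hausdorff dimension $d$ for some Borel set $A$.
\end{theorem}

Thus for $0<s<d$ there is no Baire selector modulo the $\cH^s$-null sets or the sets of $\sigma$-finite $\cH^s$-measure. Nor is there one modulo the sets of Newtonian capacity zero.

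\subsection*{Where the dividing line runs}
Together with \cite{MSSW}, our results show that among Cohen, random, Hechler, eventually different, Sacks, Miller, Laver, Mathias and Silver forcing, exactly the ccc ones have definable selectors. The ccc is also the dividing line for the ideals in Theorems~\ref{thm:Haar} and~\ref{thm:polar}. Some hypothesis on the ideal is needed for this (Example~\ref{ex:fibres}), and we do not characterize the existence of selectors for all definable $\sigma$-ideals.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:generic} contains the main construction and the proof of Theorem~\ref{thm:auto}. We prove Theorems~\ref{thm:reals} to~\ref{thm:Haar} in Section~\ref{sec:without} and Theorems~\ref{thm:polar} and~\ref{thm:Hausdorff} in Section~\ref{sec:exceptional}. These two sections are independent of each other. Section~\ref{sec:open} lists some questions.

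\section{Selectors and thick ideals}\label{sec:prelim}

We work in $\mathsf{ZFC}$ and use \cite{Ke95} for descriptive set theory. Throughout, $I$ is a $\sigma$-ideal on a Polish space $X$. Sets outside $I$ are \emph{positive}, and $I$ is \emph{ccc} if every disjoint family of positive Borel sets is countable. We write $A_t$ for the sections of a set $A\subseteq Z\times X$, $N_s$ for the basic open set given by a finite sequence $s$, and $\le^*$ for eventual domination. Subsets of $\omega$ are identified with elements of $\Can$.

\begin{definition}\label{def:Baire}
An \emph{operator} is a map $D\colon\Borel(X)\to\Borel(X)$.
\begin{enumerate}
\item $D$ is \emph{Baire} if for every Polish space $Z$ and Borel set $A\subseteq Z\times X$, there is a comeager Borel set $C\subseteq Z$ such that $\{(t,x)\mid t\in C,\ x\in D(A_t)\}$ is Borel.
\item $D$ is \emph{Borel on $\bPi^0_\xi$ sets} if $\{(t,x)\mid x\in D(A_t)\}$ is Borel for every Polish space $Z$ and $\bPi^0_\xi$ set $A\subseteq Z\times X$.
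\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:uB}
An operator induced by a universally Baire measurable function $F$ on Borel codes is Baire.
\end{lemma}
\begin{proof}
Given a Borel set $A\subseteq Z\times X$, there is a Borel function $p$ such that $p(t)$ codes $A_t$ \cite[35.B]{Ke95}. On a dense $G_\delta$ set $p$ is continuous, so $F\circ p$ is Baire measurable there. Hence $F\circ p$ is continuous on a dense $G_\delta$ set $C$. The set of $(t,x)\in C\times X$ with $x$ in the set coded by $F(p(t))$ is both analytic and coanalytic.
\end{proof}

If $D$ is a Baire selector for $I$ and $Y$ is Borel, then $A\mapsto D(A\cap Y)$ is a Baire selector for $I\res Y$. The null ideal of any Borel probability measure $\mu$ has a Baire selector: view $X$ as a Borel subset of $\Can$ and take the set of $x\in X$ with $\mu(A\cap N_{x\res n})/\mu(N_{x\res n})\to1$.

\begin{definition}
$I$ is \emph{thick} if there is a Borel map $\pi\colon X\to\Can$ such that $\{z\mid\pi^{-1}(z)\notin I\}$ is non-meager.
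\end{definition}

This is a variant of property (M) in \cite{BRS}. A thick ideal is not ccc. Thickness alone does not rule out a selector.

\begin{example}\label{ex:fibres}
The Borel subsets of $[0,1]^2$ that are null on every vertical line generate a thick ideal of the form $I_\cM$ with $\cM$ compact. Taking density points on each line is a Baire selector for it. So the bound on the rank cannot be omitted from Theorem~\ref{thm:polar}.
\end{example}

\section{Generic fibres}\label{sec:generic}

\subsection{An absorption lemma}

The proof in \cite[Section 5.2]{MSSW} rests on the observation that a generic $F_\sigma$ set stays generic when a suitable point is added, since some of its pieces can be glued together at that point. We develop this idea for generic partial functions $\delta_w$ from $\Can$ to $\Can$. What is new is that the added point can be given an \emph{arbitrary} value without destroying genericity. This allows us to pass from comeager many parameters to all parameters.

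Let $\Lambda={}^{<\omega}3\times\omega$. For $i=(s,n)\in\Lambda$, let $\mathcal C_i$ be the space of continuous functions from $N_s\subseteq{}^\omega3$ to $\Can$, with the uniform topology. Let
\[
W=\prod_{i\in\Lambda}\mathcal C_i,
\]
and fix a complete compatible metric on $W$. Two functions into $\Can$ with the same domain are \emph{$l$-close} if their values always agree on the first $l$ digits. For $v\in W$, finite $F\subseteq\Lambda$ and $l\in\omega$, let $U(v,F,l)$ be the set of $v'$ such that $v'_i$ is $l$-close to $v_i$ for all $i\in F$. These sets form a countable base.

Let $W_0$ be the set of $w\in W$ such that the $w_i$ are injective and have pairwise disjoint ranges. This is a dense $G_\delta$ set, since separating the images of two given basic open sets (disjoint ones, if $i$ is the same) is an open dense condition. For $r\in{}^\omega3$, let $e(r)$ be obtained by deleting all $2$'s from $r$. For $w\in W_0$ let
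\[
\delta_w=\{(w_i(r),e(r))\mid i\in\Lambda,\ r\in\dom(w_i),\ e(r)\text{ is infinite}\},
\]
and let $\delta_w=\emptyset$ for $w\notin W_0$. Each $\delta_w$ is a partial function from $\Can$ to $\Can$. The set $\{(w,z,a)\mid\delta_w(z)=a\}$ is Borel, being an injective Borel image of a Borel set of triples $(w,i,r)$.

\begin{lemma}\label{lem:absorb}
Let $C\subseteq W$ be comeager and $h\colon W\to\Can$ Baire measurable. For comeager many $z\in\Can$, there are $w\in C$ with $z\notin\dom(\delta_w)$ and a continuous map $\varphi\colon\Can\to C$ such that
\begin{enumerate}
\item\label{abs:a} $\delta_{\varphi(a)}=\delta_w\cup\{(z,a)\}$ for all $a\in\Can$, and
\item\label{abs:b} for each $m$, the digit $h(\varphi(a))(m)$ depends only on $a\res m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By shrinking $C$, we can assume that $C=\bigcap_mO_m\subseteq W_0$ with each $O_m$ dense open, and that $h\res C$ is continuous. Let $\cU_m$ be the family of basic open sets $U\subseteq O_m$ of diameter at most $2^{-m}$ such that $v\mapsto h(v)(m)$ is constant on $U\cap C$. Then $\bigcup\cU_m$ contains $C$ and so is dense.

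Let $M$ be a countable transitive model of a large finite fragment of $\mathsf{ZFC}$ that contains a code for $\langle\cU_m\mid m\in\omega\rangle$. For comeager many $z$ there is $w$ such that $(w,z)$ is Cohen generic over $M$ in $W\times\Can$. Fix such a pair. Then $w\in C$, and $z$ is not in the range of any $w_i$. Moreover:
\begin{enumerate}[label={\upshape(G\arabic*)},leftmargin=3pc]
\item\label{G1} Any finite tuple $\bar w$ of distinct coordinates of $w$ is generic over $M$, and $z$ is generic over $M[\bar w]$.
\item\label{G2} For every $l$, every continuous function $N_s\to\Can$ is $l$-close to $w_{(s,n)}$ for infinitely many $n$.
\end{enumerate}

Let $*=(\emptyset,0)\in\Lambda$. We shall glue some coordinates of $w$ together to form the coordinate $*$ of $\varphi(a)$, and rearrange the others to fill the remaining coordinates. An \emph{approximation} is a tuple $q=(s,l,P,\tau)$, where
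\begin{itemize}
\item $s\in{}^{<\omega}3$ and $l\in\omega$,
\item $P\subseteq\Lambda$ is finite and the sets $\dom(w_j)$ for $j\in P$ partition ${}^\omega3\setminus N_s$, and
\item $\tau$ is an injection from a finite subset of $\Lambda\setminus\{*\}$ into $\Lambda\setminus P$ that preserves first components.
\end{itemize}
The indices in $P\cup\ran(\tau)$ are called \emph{used}. Let $[q]$ be the nonempty closed set of all $v\in W$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $v_i=w_{\tau(i)}$ for $i\in\dom(\tau)$,
\item $v_*$ extends $w_j$ for $j\in P$, and
\item $v_*(r)\res l=z\res l$ for $r\in N_s$.
\end{enumerate}
We say that $q'=(s',l',P',\tau')$ \emph{extends} $q$ if $s\sqsubseteq s'$, $l\le l'$, $P\subseteq P'$, $\tau\subseteq\tau'$ and $[q']\subseteq[q]$.

\begin{claim}\label{cl:extend}
For each $m$, every approximation $q$ has an extension $q'$ such that $l'>l$, $s'$ arises from $s$ by appending only $2$'s, and $[q']$ is contained in a member of $\cU_m$.
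\end{claim}
\begin{proof}
Let $\bar w$ be the tuple of the $w_j$ with $j$ used. Split $v_*$ into its restrictions to $N_s$ and to the sets $\dom(w_j)$ for $j\in P$. This identifies $W$ with a product $W'\times W''$, in which (i) and (ii) define the fibre $\{\bar w\}\times W''$. Since $\bar w$ is generic, $O=\bigcup\cU_m$ is dense open in this fibre, and hence in its clopen subset $[q]$.

Let $r_0=s^\smallfrown\langle2,2,\dots\rangle$. The map $v\mapsto v_*(r_0)$ is a continuous open surjection from $[q]$ onto $N_{z\res l}$. (For openness, add a constant modulo $2$ to $v_*$ on $N_s$.) The image of $O\cap[q]$ is therefore dense open in $N_{z\res l}$. It is coded in $M[\bar w]$, so it contains $z$ by \ref{G1}. Choose $v\in O\cap[q]$ with $v_*(r_0)=z$. Then choose a finite set $F\ni*$ and $l'>l$ such that $U(v,F,l')$ is contained in a member of $\cU_m$.

By continuity, there is $s'$ with $s\sqsubseteq s'\sqsubseteq r_0$ such that $v_*(r)\res l'=z\res l'$ for all $r\in N_{s'}$. Partition $N_s\setminus N_{s'}$ into finitely many sets $N_t$. For each of them, use \ref{G2} to add to $P$ a new unused index $j=(t,n)$ with $w_j$ being $l'$-close to $v_*\res N_t$. Similarly, for each $i\in F\setminus(\dom(\tau)\cup\{*\})$, let $\tau'(i)$ be a new unused index with $w_{\tau'(i)}$ being $l'$-close to $v_i$. The resulting approximation satisfies $[q']\subseteq[q]\cap U(v,F,l')$.
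\end{proof}

Fix an enumeration of $\Lambda$. We construct approximations $q_t=(s_t,l_t,P_t,\tau_t)$ for $t\in{}^{<\omega}2$, extending each other along branches, such that for $m=|t|$:
\begin{itemize}
\item deleting the $2$'s from $s_t$ leaves $t$, and $l_t>m$;
\item $[q_t]$ is contained in a member of $\cU_m$;
\item the first $m$ elements of $\Lambda$ are used, and those other than $*$ are in $\dom(\tau_t)$.
\end{itemize}
To obtain $q_\emptyset$, apply Claim~\ref{cl:extend} to $(\emptyset,0,\emptyset,\emptyset)$. To obtain $q_{t^\smallfrown d}$ from $q_t$, first append $d$ to $s_t$. For each of the other two immediate successors $u$ of $s_t$, add to $P_t$ an unused index $j=(u,n)$ with $\ran(w_j)\subseteq N_{z\res l_t}$, by \ref{G2}. Next extend $\tau_t$ to meet the last requirement; infinitely many indices with any given first component are available on both sides. Finally apply Claim~\ref{cl:extend}.

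For $a\in\Can$, let $\varphi(a)$ be the unique element of $\bigcap_m[q_{a\res m}]$. Then $\varphi$ is continuous, has values in $C$, and satisfies \ref{abs:b} by the choice of $\cU_m$. Let $r$, $P$ and $\tau$ be the unions of the $s_{a\res m}$, $P_{a\res m}$ and $\tau_{a\res m}$. Then $e(r)=a$ and
\[
\varphi(a)_*=\{(r,z)\}\cup\bigcup_{j\in P}w_j .
\]
Since $\tau$ is a bijection from $\Lambda\setminus\{*\}$ onto $\Lambda\setminus P$, the other coordinates of $\varphi(a)$ are exactly the $w_j$ with $j\notin P$. This proves \ref{abs:a}.
\end{proof}

We use $\delta_w$ to prescribe the fibres of a subset of $X$. Given a Borel map $\pi\colon X\to\Can$ and a Borel set $B\subseteq\Can\times X$, let
\begin{equation}\label{eq:Aw}
A_w=\bigcup_{(y,a)\in\delta_w}\bigl(\pi^{-1}(y)\cap B_a\bigr).
\end{equation}
The set $\{(w,x)\mid x\in A_w\}$ is Borel, since it is the injective projection of the set of $(w,x,a)$ with $\delta_w(\pi(x))=a$ and $x\in B_a$. For $z$, $w$ and $\varphi$ as in Lemma~\ref{lem:absorb}, we have
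\begin{equation}\label{eq:insert}
A_w\cap\pi^{-1}(z)=\emptyset\qquad\text{and}\qquad A_{\varphi(a)}=A_w\cup(\pi^{-1}(z)\cap B_a)\quad\text{for all }a\in\Can.
\end{equation}

\subsection{From Baire selectors to Borel selectors}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Let $D$ be a Baire selector for $I$. Let $B\subseteq\Can\times X$ be the standard universal $\bPi^0_\xi$ set. For every $\bPi^0_\xi$ set $L\subseteq Z\times X$, there is a Borel map $k\colon Z\to\Can$ with $L_t=B_{k(t)}$. Define $A_w$ by \eqref{eq:Aw}, and choose a comeager Borel set $C\subseteq W$ such that $\{(v,x)\mid v\in C,\ x\in D(A_v)\}$ is Borel.

Take $z$, $w$ and $\varphi$ as in Lemma~\ref{lem:absorb}, with $h$ constant. Let $Y=\pi^{-1}(z)$ and
\[
E(A)=\bigl(Y\cap D(A_w\cup(Y\cap A))\bigr)\setminus D(A_w).
\]
Then $E(A)$ depends only on the class of $A$ modulo $I\res Y$. Since $A_w\cap Y=\emptyset$, we have $Y\cap D(A_w)\in I$ and $E(A)=_IY\cap A$. So $E$ is a selector for $I\res Y$. By \eqref{eq:insert},
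\[
E(L_t)=\bigl(Y\cap D(A_{\varphi(k(t))})\bigr)\setminus D(A_w)
\]
for \emph{every} $t\in Z$. As $\varphi\circ k$ is a Borel map into $C$, the set $\{(t,x)\mid x\in E(L_t)\}$ is Borel.
\end{proof}

\begin{corollary}\label{cor:auto}
Suppose that $I$ is thick and has a Baire selector $D$, and let $1\le\xi<\omega_1$. There is a Borel set $Y$ such that $I\res Y$ is thick and has a selector $E$ with $E(\emptyset)=\emptyset$ that is Borel on $\bPi^0_\xi$ sets.
\end{corollary}
\begin{proof}
Let $\pi$ witness thickness and let $S=\{z\mid\pi^{-1}(z)\notin I\}$. We have $z\in S$ if and only if $D(\pi^{-1}(z))\neq D(\emptyset)$. So $S$ agrees with an analytic set on a comeager set and has the Baire property. Identify $\Can$ with $\Can\times\Can$ and write $\pi=(\pi_0,\pi_1)$. By the Kuratowski--Ulam theorem, for non-meager many $z$ the map $\pi_1$ witnesses that $I\res\pi_0^{-1}(z)$ is thick. Now apply Theorem~\ref{thm:auto} to $\pi_0$. The selector constructed in its proof maps $\emptyset$ to $\emptyset$.
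\end{proof}

\section{Ideals without selectors}\label{sec:without}

\subsection{A chain condition at each point}

For a Borel selector $E$ and a point $x$, the sets $A$ with $x\in E(A)$ satisfy a chain condition, even if the ideal does not. We state this abstractly.

\begin{definition}
A \emph{Borel quantifier} is a family $\cQ$ of nonempty Borel subsets of $\Can$ such that
\begin{enumerate}
\item $L\setminus H\in\cQ$ whenever $L\in\cQ$ and $H$ is countable, and
\item $\{t\mid L_t\in\cQ\}$ is Borel for every Polish space $Z$ and $\bPi^0_3$ set $L\subseteq Z\times\Can$.
\end{enumerate}
\end{definition}

For $t\in{}^{\le\omega}\omega$, let $\iota(t)=0^{t(0)}\,1\,0^{t(1)}\,1\cdots$.

\begin{lemma}\label{lem:chain}
Let $\cQ$ be a Borel quantifier and $K\subseteq\Can\times\Can$ an $F_\sigma$ set. Suppose that each point outside some countable set $H$ lies in $K_y$ for only finitely many $y$. Then $K_y\notin\cQ$ for some $y\in\Can$.
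\end{lemma}
\begin{proof}
For $t\in{}^{<\omega}\omega$, the set $K[t]=\bigcup\{K_y\mid\iota(t)\sqsubseteq y\}$ is $\sigma$-compact. With $T$ ranging over trees on $\omega$, the set
\[
L=\{(T,p)\mid p\notin H\text{ and }\forall n\ \exists t\in T\ (|t|=n\text{ and }p\in K[t])\}
\]
is thus $\bPi^0_3$. If $p\in L_T$, then one of the finitely many $y$ with $p\in K_y$ extends $\iota(t)$ for arbitrarily long $t\in T$. Hence $L_T=\bigcup_{b\in[T]}K_{\iota(b)}\setminus H$.

Suppose that all $K_y$ are in $\cQ$. Then the Borel set $S=\{T\mid L_T\in\cQ\}$ contains every tree with exactly one branch and no well-founded tree. That this is impossible is a result of Becker (see \cite[35.A]{Ke95}), which can be seen as follows. Every Borel subset of $\Can$ is the injective projection of a closed subset of $\Can\times\Bai$. Taking section trees shows that it is a continuous preimage of $S$. This would bound the ranks of all Borel sets.
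\end{proof}

The next two lemmas provide families to which this applies. We use the following description of meager sets \cite[Theorem 2.2.4]{BJ}: if $S\subseteq\Can$ is meager, there are $b_0\subseteq\omega$ and a partition of $\omega$ into finite intervals $J_i=[m_i,m_{i+1})$ such that no member of $S$ agrees with $b_0$ on infinitely many $J_i$.

\begin{lemma}\label{lem:ad}
Every non-meager set $S\subseteq\Can$ with the Baire property contains a Cantor set of pairwise almost disjoint infinite subsets of $\omega$.
\end{lemma}
\begin{proof}
Let $S$ be comeager in $N_s$. Take $b_0$ and $J_i$ as above for the meager set $(N_s\setminus S)\cup[\omega]^{<\omega}$. Then $b_0$ is infinite. By merging intervals we can assume that $b_0$ meets each $J_i$ and that $m_1\geq|s|$. Take the sets $s^{-1}(1)\cup\bigcup_{i\in c}(b_0\cap J_i)$, where $c$ ranges over a Cantor set of almost disjoint infinite subsets of $\omega\setminus\{0\}$.
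\end{proof}

For compact $K\subseteq\Can$, let $K\res m=\{p\res m\mid p\in K\}$. Call $K$ \emph{$h$-thin}, where $h\in\Bai$, if $|K\res h(n)|\le2^n$ for all $n$. For infinite $K$, let $e_K(n)$ be the largest $m$ with $|K\res m|\le2^n$. Then $K$ is $h$-thin if and only if $h\le e_K$ pointwise.

The idea of extracting antichains from thin trees via their splitting levels comes from Shelah's work on Suslin ccc forcing \cite{Sh}.

\begin{lemma}\label{lem:thin}
Let $\cR$ be an analytic family of infinite compact subsets of $\Can$ such that $\{e_K\mid K\in\cR\}$ is unbounded in $\le^*$. There are a continuous map $y\mapsto K_y$ from $\Can$ to $\cR$ and a countable set $H$ such that each $p\notin H$ lies in $K_y$ for at most two $y$.
\end{lemma}
\begin{proof}
Let $\spl(K)$ be the set of $m$ with $|K\res(m+1)|>|K\res m|$. Consider the analytic set
\[
S=\{b\subseteq\omega\mid\exists K\in\cR\ \spl(K)\subseteq b\}.
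\]
Suppose that $S$ is meager and take $b_0$ and $J_i=[m_i,m_{i+1})$ as above. For $K\in\cR$ we have $\spl(K)\cup b_0\in S$, so $\spl(K)$ meets all but finitely many $J_i$. Then $e_K(n)\le m_{2^{n+1}}$ for large $n$, contrary to our assumption.

So $S$ is non-meager. By the Jankov--von Neumann theorem, we can choose $K\in\cR$ with $\spl(K)\subseteq b$ as a continuous function of $b$ on a non-meager $G_\delta$ subset of $S$. Lemma~\ref{lem:ad} now gives a continuous map $y\mapsto K_y$ from $\Can$ to $\cR$ such that the sets $\spl(K_y)$ are almost disjoint. Thus $K_y\cap K_{y'}$ is finite for $y\neq y'$.

Let $H$ be the set of $p$ such that the closed set $\{y\mid p\in K_y\}$ has nonempty interior. Each basic open set of $y$'s contributes finitely many $p$, so $H$ is countable. Consider the analytic set of triples $(y,y',y'')$ with $y\ne y'$ and $K_y\cap K_{y'}\cap K_{y''}\not\subseteq H$. Its section at any $(y,y')$ is nowhere dense, so it is meager. By Mycielski's theorem \cite[19.1]{Ke95}, there is a Cantor set none of whose triples of distinct points belongs to it. Restrict the map to this Cantor set.
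\end{proof}

\subsection{Dominating, unsplit and thin reals}

\begin{definition}\label{def:names}
Let $f$ be a Borel function on $X$.
\begin{enumerate}
\item $f\colon X\to\Bai$ is \emph{$I$-dominating} if $\{x\mid h\not\le^*f(x)\}\in I$ for all $h\in\Bai$.
\item $f\colon X\to[\omega]^\omega$ is \emph{$I$-unsplit} if for each $b\subseteq\omega$, the set of $x$ such that $f(x)\cap b$ and $f(x)\setminus b$ are both infinite is in $I$.
\item $f\colon X\to\Can$ is \emph{$I$-thin} if its fibres are in $I$, and for every positive Borel set $B$ and $h\in\Bai$, there is an $h$-thin compact set $K$ with $B\cap f^{-1}(K)\notin I$.
\end{enumerate}
\end{definition}

Think of $f$ as a name for a real in the forcing $\Borel(X)/I$. The conditions say that this real is dominating, or is not split by any ground model set, or is new and lies in arbitrarily thin compact sets of the ground model. The last holds for every new real if the forcing has the Laver property.

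\begin{proof}[Proof of Theorem~\ref{thm:reals}]
Suppose that $f$ is of one of the three kinds. Choose $\xi$ so large that the preimages of $\bPi^0_3$ sets and of their complements under maps $\mathrm{id}_Z\times f$ are $\bPi^0_\xi$. Take $Y$ and $E$ from Corollary~\ref{cor:auto}. Since $Y$ is positive, there is some $x_0\in E(X)$.

\medskip\noindent\emph{Case 1: $f$ is $I$-dominating.}
We follow the argument that $\bPi^1_1$ on $\mathbf\Sigma^1_1$ ideals add no dominating reals \cite[Section 3.8]{Za}. With $T$ ranging over trees on $\omega$, let
\[
L=\{(T,p)\mid\exists k\ \exists b\in[T]\ \forall n\ \ b(n)\le p(n)+k\}.
\]
By K\"onig's lemma, $L$ is $F_\sigma$. If $T$ is well-founded, then $f^{-1}(L_T)=\emptyset$. Otherwise $f^{-1}(L_T)=_IX$. So the Borel set $\{T\mid x_0\in E(f^{-1}(L_T))\}$ is the set of ill-founded trees, a contradiction.

\medskip\noindent\emph{Case 2: $f$ is $I$-unsplit.}
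Every infinite set is split by some $b$, so the fibres of $f$ are in $I$. Hence
\[
\cQ_0=\{L\mid x_0\in E(f^{-1}(L))\}\qquad\text{and}\qquad\cQ_1=\{L\mid x_0\notin E(X\setminus f^{-1}(L))\}
\]
are Borel quantifiers. Let $L_b=\{p\subseteq\omega\mid p\setminus b\text{ is finite}\}$. These are the sections of an $F_\sigma$ set. For every $b$ we have $f^{-1}(L_b)=_IX\setminus f^{-1}(L_{\omega\setminus b})$, so $L_b\in\cQ_0$ or $L_{\omega\setminus b}\in\cQ_1$. Thus the Borel set $\{b\mid L_b\in\cQ_i\}$ is non-meager for some $i$. By Lemma~\ref{lem:ad}, it contains a Cantor set of almost disjoint sets. The corresponding sets $L_b$ are pairwise disjoint outside the countable set $[\omega]^{<\omega}$. This contradicts Lemma~\ref{lem:chain}.

\medskip\noindent\emph{Case 3: $f$ is $I$-thin.}
For each $x\in X$, the family $\cQ_x=\{L\mid x\in E(f^{-1}(L))\}$ is a Borel quantifier. The set of pairs $(x,K)$ with $K$ infinite and compact and $K\in\cQ_x$ is Borel. So
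\[
S=\{(x,e_K)\mid K\in\cQ_x\text{ is infinite and compact}\}
\]
is analytic. By Lemmas~\ref{lem:chain} and~\ref{lem:thin}, each section $S_x$ is bounded in $\le^*$. For an analytic set with bounded sections, there is a Borel function $d\colon X\to\Bai$ such that $d(x)$ is a $\le^*$-bound for $S_x$ for all $x$ (see \cite{Ke77} or \cite[35.43]{Ke95}).

We claim that $d$ is $(I\res Y)$-dominating. Otherwise $B=\{x\in Y\mid h\not\le^*d(x)\}$ is positive for some $h$. Choose an $h$-thin compact set $K$ with $B\cap f^{-1}(K)\notin I$. It is infinite, since the fibres of $f$ are in $I$. As $E$ is a selector for $I\res Y$, there is $x\in B\cap E(f^{-1}(K))$. But then $h\le e_K\le^*d(x)$, contrary to $x\in B$.

Since $I\res Y$ is thick and has a Baire selector, the claim contradicts Case~1 applied to $I\res Y$ and $d$.
\end{proof}

\subsection{Tree ideals}\label{sec:trees}

We use the framework of \cite{Ik} and \cite[Section 4]{MSSW}. Let $\Omega$ be $2$ or $\omega$. A \emph{tree forcing} is a set $\PP$ of perfect subtrees of ${}^{<\omega}\Omega$, ordered by inclusion, that contains the full tree and is closed under passing from $T$ to the subtree $T_s$ of nodes comparable with $s\in T$. It is \emph{analytic} if it is analytic as a set of trees.

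A set $A\subseteq{}^\omega\Omega$ is \emph{$\PP$-nowhere dense} if $[T]\cap A=\emptyset$ for densely many $T\in\PP$. These sets generate the $\sigma$-ideal $I_\PP$, which contains all singletons. Let $A\in I^\star_\PP$ if $[T]\cap A\in I_\PP$ for densely many $T$. By \cite[Section 4.3]{MSSW}, we have $[T]\notin I^\star_\PP$ for all $T\in\PP$, and $I^\star_\PP=I_\PP$ for Sacks, Miller, Laver, Mathias and Silver forcing.

If $\PP$ is proper, then $I^\star_\PP$ is a $\sigma$-ideal. Indeed, given $A_n\in I^\star_\PP$, choose maximal antichains $\mathcal A_n$ of trees $R$ with $[R]\cap A_n\in I_\PP$. Densely many $T$ are compatible with only countably many members of each $\mathcal A_n$. For each $n$, the branches of these members cover $[T]$ up to a $\PP$-nowhere dense set. Hence $[T]\cap\bigcup_nA_n\in I_\PP$.

Recall that $\PP$ has the \emph{Laver property} if for every function $p\in\Bai$ in the extension that is bounded by a ground model function, there is a ground model sequence of sets $F_n$ with $|F_n|\le2^n$ and $p(n)\in F_n$ for all $n$.

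\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $I=I^\star_\PP$. Let $f\colon{}^\omega\Omega\to\Can$ be the identity if $\Omega=2$ and $\iota$ if $\Omega=\omega$. For $T\in\PP$, let $K_T$ be the closure of the image of $[T]$ under $f$. The map $T\mapsto K_T$ is Borel.

Fix $h\in\Bai$. By the Laver property, for densely many $S$ there are sets $F_n$ of size at most $2^n$ such that $S$ forces $f(\dot x)\res h(n)\in F_n$ for all $n$, where $\dot x$ names the generic branch. For $y\in[S]$ and large $k$, the condition $S_{y\res k}$ forces $f(\dot x)\res h(n)=f(y)\res h(n)$. So $K_S$ is $h$-thin for densely many $S$.

If $B\notin I$, there is $T$ such that $[S]\cap B\notin I_\PP$ for all $S\le T$, and hence $[S]\cap B\notin I$ for all $S\le T$. Since $[S]\subseteq f^{-1}(K_S)$ and $f$ is injective, $f$ is $I$-thin.

By Theorem~\ref{thm:reals}, it remains to show that $I$ is thick. Apply Lemma~\ref{lem:thin} to $\{K_T\mid T\in\PP\}$ to obtain $K_y$ and $H$. Let $\pi_0(x)$ and $\pi_1(x)$ be the lexicographically least and greatest elements of the compact set $\{y\mid f(x)\in K_y\}$, or some fixed value if it is empty. These maps are Borel. For each $y$, the positive set $f^{-1}(K_y\setminus H)$ is covered by $\pi_0^{-1}(y)\cup\pi_1^{-1}(y)$. So $\pi_0$ or $\pi_1$ witnesses thickness.

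The classical forcings named in the theorem are Borel, proper and have the Laver property (see \cite[Chapter 7]{BJ}). The last assertion thus follows by Lemma~\ref{lem:uB}.
\end{proof}

\begin{remark}\label{rem:Ellentuck}
It matters that selectors have Borel values. The Ramsey null sets, which form the ideal of Mathias forcing, are the meager sets of the Ellentuck topology. Passing to the regular open representative in this topology is a definable selector with projective values. For the ideal of countable sets, no such selector exists under projective determinacy \cite{MSSW}.
\end{remark}

\subsection{The Haar null ideal}

A Borel subset $A$ of a Polish group $G$ is \emph{Haar null} if there is a Borel probability measure that vanishes on all two-sided translates of $A$. These sets generate a $\sigma$-ideal $I$. If $G$ is locally compact, it is the null ideal of Haar measure (see \cite{EN}).

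\begin{proof}[Proof of Theorem~\ref{thm:Haar}]
If $G$ is locally compact, then Haar measure is $\sigma$-finite. So $I$ is the null ideal of a probability measure and has a Baire selector.

Suppose that $G$ is not locally compact. Call $L\subseteq\Bai$ \emph{non-dominating} if there is $h$ with $h\not\le^*p$ for all $p\in L$. Solecki \cite{So} proved that there are a closed set $F\subseteq G$ and a continuous surjection $f\colon F\to\Bai$ such that a Borel set $L$ is non-dominating if and only if $f^{-1}(L)$ is Haar null. Extend $f$ to $G$ by a constant. Then $f$ is $(I\res F)$-dominating. Let $\pi(x)(n)$ be the parity of $f(x)(n)$. No set of the form $\{p\mid\forall n\ p(n)\equiv z(n)\bmod 2\}$ is non-dominating, so $\pi$ witnesses that $I\res F$ is thick. By Theorem~\ref{thm:reals}, $I\res F$ has no Baire selector, and hence neither has $I$.
\end{proof}

\section{The size of exceptional sets}\label{sec:exceptional}

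\subsection{Ideals with bounded hulls}

We now use part \ref{abs:b} of Lemma~\ref{lem:absorb} for a fixed point argument in the spirit of Kleene's recursion theorem. It applies to ideals with the following two properties.

\begin{definition}\
\begin{enumerate}
\item $I$ has \emph{bounded hulls} if there is a Borel set $N\subseteq\Can\times X$ as follows. For every Polish space $Z$ and Borel set $L\subseteq Z\times X$ with all sections in $I$, there is a Baire measurable map $h\colon Z\to\Can$ with $L_t\subseteq N_{h(t)}\in I$ for comeager many $t$.
\item A \emph{test} on a Borel set $Y$ is either a probability measure with compact support in $Y$ that vanishes on the Borel sets in $I$, or a continuous map $\rho\colon\Bai\to Y$ under which the Borel sets in $I$ have meager preimages. $I$ is \emph{testable} if there is a test on every positive Borel set.
\end{enumerate}
\end{definition}

The first is a uniform version of being generated by sets of bounded Borel rank. The second holds for every intersection of null ideals and meager ideals.

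\begin{lemma}\label{lem:escape}
Let $I$ be testable and $N\subseteq\Can\times X$ Borel. There is a Borel map $u\colon\Can\times\Can\to X$ such that for every positive Borel set $Y$, there is $p$ with $u(p,a)\in Y\setminus N_a$ whenever $N_a\in I$.
\end{lemma}
\begin{proof}
We use the uniformization theorem for Borel sets whose nonempty sections are large in measure or category \cite[18.6, 18.7]{Ke95}. It gives a Borel map that picks a point of $\operatorname{supp}(\mu)\setminus N_a$ for each pair $(\mu,a)$ in the Borel set defined by $\mu(N_a)=0$.

For $q\colon{}^{<\omega}\omega\to X$, let $\rho_q(y)=\lim_nq(y\res n)$ if the limit exists. Every continuous map $\Bai\to X$ is of this form. Let $S_{q,a}$ be the set of $y$ such that $\rho_q(y)$ exists and is not in $N_a$. The same theorem gives a Borel map that picks $y\in S_{q,a}$, and hence a point $\rho_q(y)\notin N_a$, for each pair $(q,a)$ in the Borel set where $S_{q,a}$ is comeager.

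Code the measures $\mu$ and the functions $q$ by elements $p$ of $\Can$ in a Borel way. Combine the two maps and extend the result by a constant.
\end{proof}

\begin{theorem}\label{thm:hulls}
Suppose that $I$ is thick, testable and has bounded hulls. Let $D$ be a Baire operator with $D(A\cup\{x\})=D(A)$ for all $A$ and $x$. Then $A\triangle D(A)\notin I$ for some Borel set $A$.
\end{theorem}
\begin{proof}
Suppose not. Let $\pi$ witness thickness, let $N$ witness bounded hulls, and take $u$ from Lemma~\ref{lem:escape}. Write $p\oplus a$ for the sequence with $p$ at the even places and $a$ at the odd places. Let $B_{p\oplus a}=\{u(p,a)\}$ and define $A_w$ by \eqref{eq:Aw}. Since $D$ is Baire, there are a comeager set $C\subseteq W$ and a Baire measurable map $h\colon W\to\Can$ with
\begin{equation}\label{eq:hull}
A_v\triangle D(A_v)\subseteq N_{h(v)}\in I\qquad\text{for all }v\in C.
\end{equation}
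Take $z$, $w$ and $\varphi$ as in Lemma~\ref{lem:absorb} with $\pi^{-1}(z)\notin I$. Choose $p$ as in Lemma~\ref{lem:escape} for the positive set $Y=\pi^{-1}(z)\setminus N_{h(w)}$.

By Lemma~\ref{lem:absorb}\ref{abs:b}, the digit $h(\varphi(p\oplus a))(m)$ depends only on $a\res m$. So we can define $a\in\Can$ by recursion such that
\[
a=h(v),\qquad\text{where }v=\varphi(p\oplus a).
\]
Since $v\in C$, we have $N_a\in I$. Thus $x=u(p,a)$ lies in $Y\setminus N_{h(v)}$. By \eqref{eq:insert}, $x\notin A_w$ and $A_v=A_w\cup\{x\}$. As $x$ is in neither $N_{h(w)}$ nor $N_{h(v)}$, \eqref{eq:hull} gives $x\notin D(A_w)$ and $x\in D(A_v)$. But $D(A_v)=D(A_w)$.
\end{proof}

\subsection{Families of measures}

Let $\cM$ be a nonempty analytic set of Borel probability measures on $X$. Let $\cM'$ be the analytic set of normalized restrictions of members of $\cM$ to compact sets of positive measure. The members of $\cM'$ show that $I_\cM$ is testable. We check the other two hypotheses of Theorem~\ref{thm:hulls}.

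\begin{lemma}\label{lem:hulls}
If $I_\cM$ has absolutely bounded rank, then it has bounded hulls.
\end{lemma}
\begin{proof}
Choose $\xi$ such that in the Cohen extension, every set in $I_\cM$ has a $\bPi^0_\xi$ superset in $I_\cM$. Let $N$ be a universal $\bPi^0_\xi$ set. Suppose that $L\subseteq Z\times X$ is Borel with sections in $I_\cM$. Let $M$ be the transitive collapse of a countable elementary submodel of a large $H_\theta$ that contains codes for these objects.

Let $t\in Z$ be Cohen generic over $M$. The statements $L_t\in I_\cM$ and $L_t\subseteq N_a\in I_\cM$ are $\Pi^1_1$ in the codes, so they are absolute between $M[t]$ and $V$. Hence each such $M[t]$ contains some $a$ satisfying the second statement. By the maximum principle, there is a name $\dot a\in M$ for such an $a$. The map $h(t)=\dot a^t$ is Borel on the comeager set of generic $t$ and is as required.
\end{proof}

The next lemma is essentially due to Burgess and Mauldin \cite{BM}. We include the argument.

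\begin{lemma}\label{lem:dichotomy}
$I_\cM$ is either thick or the null ideal of a single Borel probability measure.
\end{lemma}
\begin{proof}
If $I_\cM=I_{\cM_0}$ for a countable set $\cM_0\subseteq\cM$, then a convex combination of $\cM_0$ with positive weights gives the second alternative. Otherwise, choose recursively $\mu_\alpha\in\cM$ and compact sets $K_\alpha$ for $\alpha<\omega_1$ with $\mu_\alpha(K_\alpha)>0$ and $\mu_\beta(K_\alpha)=0$ for all $\beta<\alpha$. This yields uncountably many pairwise orthogonal measures in $\cM'$.

Let $t\mapsto\nu_t$ be a continuous map from $\Bai$ onto $\cM'$. There is a nonempty set $T\subseteq\Bai$ without isolated points such that the $\nu_t$ for $t\in T$ are pairwise orthogonal. We build a Cantor scheme of clopen sets $V_s\subseteq\Bai$ meeting $T$, with vanishing diameters, together with open sets $U_s\subseteq X$. At level $n$, choose distinct points $t_s\in T$ for $s\in{}^n2$, each in the set assigned to the predecessor of $s$. By orthogonality and inner regularity, there are pairwise disjoint open sets $U_s$ with $\nu_{t_s}(U_s)>1-2^{-n}$. Choose the neighbourhood $V_s$ of $t_s$ so small that $\nu_t(U_s)>1-2^{-n}$ for all $t\in V_s$.

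For $z\in\Can$, let $X_z$ be the set of points that lie in all but finitely many $U_{z\res n}$. If $t\in\bigcap_nV_{z\res n}$, then $\nu_t(X_z)=1$ by the Borel--Cantelli lemma. So $X_z$ is positive. The sets $X_z$ are the pairwise disjoint sections of a Borel set. Hence there is a Borel map $\pi$ with value $z$ on $X_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
By Section~\ref{sec:prelim}, (c) implies (a) and (b). Suppose that (c) fails. Then $I_\cM$ is thick by Lemma~\ref{lem:dichotomy}, so (b) fails. As $I_\cM$ contains all singletons, a selector for it is invariant under adding a point. So (a) fails by Lemma~\ref{lem:hulls} and Theorem~\ref{thm:hulls}.
\end{proof}

\subsection{Hausdorff measures}

\begin{proof}[Proof of Theorem~\ref{thm:Hausdorff}]
Let $\cM$ be the Borel set of probability measures $\mu$ on $\RR^d$ for which there is $c$ such that every open ball of radius $r$ has measure at most $c\,g(r)$. By Frostman's lemma for Borel sets \cite[Section II]{Ca}, $I_\cM$ is the ideal of $\cH^g$-null sets. Every such set has a $G_\delta$ superset that is $\cH^g$-null. Both facts are theorems of $\mathsf{ZFC}$, so $I_\cM$ has absolutely bounded rank.

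The ideal $I_\cM$ is translation invariant. If it were the null ideal of a probability measure, this measure would be quasi-invariant and hence equivalent to Lebesgue measure. This is excluded by the choice of $g$. So $I_\cM$ is thick by Lemma~\ref{lem:dichotomy}, and the first assertion follows from Lemma~\ref{lem:hulls} and Theorem~\ref{thm:hulls}.

For the second, let $g(r)=r^d\log(1/r)$ for small $r$. Sets of dimension less than $d$ are $\cH^g$-null. Consider the Lebesgue null set of points in $[0,1]^d$ whose first coordinate has binary digit $0$ at all places $2^k$. Its natural measure gives mass $O(n2^{-nd})$ to dyadic cubes of side $2^{-n}$. So this set has positive $\cH^g$-measure, and the first assertion applies to $g$.
\end{proof}

\section{Open problems}\label{sec:open}

Testability enters Theorem~\ref{thm:hulls} only through the Borel choice of a point outside a small set.

\begin{question}
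Is there a thick $\sigma$-ideal with bounded hulls that contains all singletons and has a Baire selector?
\end{question}

Shelah \cite{Sh} proved that a Suslin ccc forcing that adds an unbounded real adds a Cohen real. Theorem~\ref{thm:reals} suggests that a selector might replace the chain condition here.

\begin{question}
Let $\PP$ be a proper analytic tree forcing such that $I^\star_\PP$ has a Baire selector. If $\PP$ adds an unbounded real, does it add a Cohen real?
\end{question}

By Remark~\ref{rem:Ellentuck}, the dividing line is different for selectors with more complicated values.

\begin{question}
Assume projective determinacy. Which tree ideals have a definable selector with projective values? In particular, does the Silver ideal have one?
\end{question}

\end{document}
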